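# Mirabolic invariance of linear periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a local field of characteristic zero and $E/F$ a quadratic field extension. A theorem of Lu asserts that, on a $\mathrm{GL}_n(E)$-distinguished irreducible representation of $\mathrm{GL}_{2n}(F)$, every mirabolic-invariant linear form is $\mathrm{GL}_n(E)$-invariant. We show that this is false for every $n$ and every $E/F$. For $p$-adic $F$ we determine exactly which unitary or generic representations satisfy it. We then prove that the corresponding statement for $\mathrm{GL}_p\times\mathrm{GL}_q$ is true for all $p,q$, all $F$ and all distinguished irreducible representations, also with character twists. This settles a conjecture of Gurevich.

## 1. Introduction

Put $G_m=\mathrm{GL}_m(F)$ and $\nu=|\det|_F$, and fix a non-trivial unitary character $\psi$ of $F$. We write $\times$ for normalized induction and $1_m$ for the trivial representation of $G_m$. Representations are smooth. For archimedean $F$ they are Casselman–Wallach representations, and linear forms are continuous. Products of irreducible unitary representations are irreducible [Be, Ba].

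Let $P\subset G_m$ be the mirabolic subgroup of matrices with last row $(0,\dots,0,1)$. Let $H$ be a symmetric subgroup, and let $\pi$ be irreducible and *distinguished*, meaning $\mathrm{Hom}_H(\pi,1)\neq0$. One asks whether
$$\mathrm{Hom}_{P\cap H}(\pi,1)=\mathrm{Hom}_H(\pi,1).\tag{M}$$
This is a relative version of Bernstein's theorem [Be]. It holds for Galois pairs by Offen [Of] and Kemarsky [Ke]. We study the two families defined by inner involutions.

### Previous results

*Non-split case:* $H=\mathrm{GL}_n(E)\subset G_{2n}$. Here $P\cap H$ is the mirabolic subgroup $P_E$ of $H$. Lu [Lu1, Theorem 1.1] asserts (M) for all distinguished $\pi$. Guo [Guo] proved $\dim\mathrm{Hom}_H(\pi,1)\le1$ for non-archimedean $F$.

*Split case:* $H=G_p\times G_q\subset G_{p+q}$. For non-archimedean $F$, Gurevich [Gur] conjectured that all $P\cap H$-invariant distributions on $G_{p+q}/H$ are $H$-invariant, which implies (M). He proved this for $p=1$. Lu [Lu2] also treated $p=1$, and proved (M) for $q=p+1$ and non-archimedean $F$. For $p=q$ and unitary generic representations over such fields, (M) follows from work of Matringe (see [LM]). The general case is stated as expected in [Lu1].

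Recently Li–Lu–Xiao [LLX] and Li–Xiao [LX] proved $\dim\mathrm{Hom}_H(\pi,\chi)\le1$ for all $p,q$ and all characters $\chi$. Those theorems concern forms equivariant under the whole of $H$.

### New results

The assertion of [Lu1] needs to be corrected.

**Theorem A.** *For every $E/F$ and every $n\ge1$, the irreducible unitary representation $\pi=1_1\times1_1\times1_{2n-2}$ is $\mathrm{GL}_n(E)$-distinguished, the space $\mathrm{Hom}_{P_E}(\pi,1)$ is infinite-dimensional, and (M) fails.*

Let $F$ be non-archimedean. For a unitary discrete series representation $\delta$ of $G_{\deg\delta}$, let $u(\delta,l)$ be the Langlands quotient of $\nu^{(l-1)/2}\delta\times\dots\times\nu^{(1-l)/2}\delta$. By Tadić [Ta], the irreducible unitary representations are the products
$$\pi=\prod_j\nu^{\alpha_j}u(\delta_j,l_j),\qquad -\tfrac12<\alpha_j<\tfrac12,\tag{1.1}$$
where the factors with $\alpha_j\ne0$ occur in pairs $\nu^{\pm\alpha}u(\delta,l)$. Put
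$$\lambda_i=\sum_{l_j\ge i}\deg\delta_j,\qquad \pi^{--}=\prod_{l_j>2}\nu^{\alpha_j}u(\delta_j,l_j-2).$$
The empty product counts as distinguished.

**Theorem B.** *Let $F$ be non-archimedean and $\pi$ an irreducible representation of $G_{2n}$.*

1. *Suppose $\pi$ is unitary. Then $\mathrm{Hom}_{P_E}(\pi,1)\ne0$ if and only if $k_0=(\lambda_1+\lambda_2)/2$ is an integer and $\pi^{--}$ is $\mathrm{GL}_{n-k_0}(E)$-distinguished. In that case the dimension is $1$ if all $l_j\ge2$, and is infinite otherwise.*
2. *If $\pi$ is generic, then $\mathrm{Hom}_{P_E}(\pi,1)$ is infinite-dimensional.*

*Hence a distinguished unitary representation satisfies (M) if and only if all $l_j\geq2$. No distinguished generic representation satisfies (M).*

In the split case no condition on $\pi$ is needed. Call a character $\eta$ of $F^\times$ *allowed* if

- $F$ is non-archimedean and $\eta\ne|\cdot|^{-j}$ for all integers $j\geq1$; or
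- $F$ is archimedean and $|\eta|=|\cdot|^\sigma$ with $\sigma>-1$.

Every unitary character is allowed.

**Theorem C.** *Let $F$ be any local field of characteristic zero, $p,q\ge1$, and $H=G_p\times G_q\subset G=G_{p+q}$. Let $\chi(h_1,h_2)=\chi_1(\det h_1)\chi_2(\det h_2)$, with $\chi_1/\chi_2$ allowed.*

1. *Let $c$ be a generalized function on $G$, tempered if $F$ is archimedean. If $c(hgh')=\chi(h)\chi(h')c(g)$ for $h\in P\cap H$ and $h'\in H$, then this holds for all $h,h'\in H$.*
2. *If $\pi$ is irreducible and $\mathrm{Hom}_H(\pi,\chi)\ne0$, then $\mathrm{Hom}_{P\cap H}(\pi,\chi)=\mathrm{Hom}_H(\pi,\chi)$.*

Gurevich's conjecture is the non-archimedean case with $\chi=1$. In the non-split case we do not give a classification for $F=\mathbb R$, or for representations that are neither unitary nor generic.

**Sources of the methods.** Theorem B uses a two-step version of Bernstein–Zelevinsky derivatives. Positivity of exponents is used as in [Be] and [Ma].

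For Theorem C, the reformulation with an extra vector variable is Bernstein's. The partial Fourier transform to matrix pencils, Kronecker's normal form, a non-archimedean rank bound and a Radon transform are used in [LLX], without a vector variable. Lemma 5.1(b) is a form of the invariant distribution theorem of Rallis and Kudla–Rallis [KR], and its archimedean proof follows their method (see also [LX]). The main additional ingredient is the control of the vector variable in §5.2.

## 2. Proof of Theorem A

Identify $F^{2n}$ with $E^n$, and put $H=\mathrm{GL}_n(E)$ and $\tau=1_1\times1_1$. The infinite compact group $E^\times/F^\times$ acts simply transitively on $\mathbb P^1(F)$, so $\tau|_{E^\times}\cong C^\infty(E^\times/F^\times)$. For each character $\omega$ of $E^\times/F^\times$, choose $0\ne\ell_\omega\in\mathrm{Hom}_{E^\times}(\tau,\omega)$.

The representation $\pi=\tau\times1_{2n-2}$ is induced from the stabilizer $Q$ of $Ee_1$. On $\left(\begin{smallmatrix}t&*\\0&d\end{smallmatrix}\right)\in Q\cap H$ we have $\delta_Q^{1/2}=|t|_E^{n-1}|\det d|_E^{-1}$. So for $f\in\pi$ the formula
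$$\phi_f(he_1)=|\det h|_E^{-1}\,\ell_\omega(f(h^{-1})),\qquad h\in H,$$
defines a smooth function on $E^n\setminus\{0\}$. It satisfies
$$\phi_f(tv)=|t|_E^{-n}\omega(t)^{-1}\phi_f(v),\qquad \phi_{\pi(h)f}(v)=|\det h|_E^{-1}\phi_f(h^{-1}v).$$
Every smooth function with this homogeneity occurs, because $(Q\cap H)\backslash H$ is a closed submanifold of $Q\backslash G_{2n}$. Hence
$$\mu_\omega(f)=\int_{E^{n-1}}\phi_f(y,1)\,dy$$
converges absolutely and defines a non-zero linear form on $\pi$.

The group $P_E$ acts on the hyperplane $v_n=1$ with Jacobian $|\det|_E$, so $\mu_\omega$ is $P_E$-invariant. The centre $E^\times$ of $H$ acts on $\mu_\omega$ through $\omega$. Thus the $\mu_\omega$ are linearly independent, and $\mu_\omega$ is not $H$-invariant for $\omega\ne1$.

For $\omega=1$, the function $\phi_f$ is a density on $\mathbb P^{n-1}(E)$ and $\mu_1(f)$ is its total integral. So $\mu_1$ is $H$-invariant. ∎

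**Remark.** The argument of [Lu1] rests on its Theorem 3.1. That theorem says that generalized functions on $\mathrm{Mat}_n(E)$ invariant under $x\mapsto gx\bar g^{-1}$, $g\in\mathrm{GL}_{n-1}(E)$, are invariant under transposition. For $n\ge2$, however, the invariant $(x\bar x)_{nn}$ takes all values in $E$, and transposition replaces it by its Galois conjugate. For $n=1$, the claim that $P_E$ and its transpose generate $\mathrm{GL}_n(E)$ fails.

## 3. Proof of Theorem B

In this section $F$ is non-archimedean, with uniformizer $\varpi$. Subscripts by groups denote unnormalized coinvariants.

### 3.1. A generalized Whittaker functor

Let $\tau=Z(\mathfrak m)$ in Zelevinsky's classification. Define a partition $\lambda(\tau)$ as follows: a segment of $\mathfrak m$ consisting of $l$ cuspidal representations of $G_d$ contributes $d$ to each of the first $l$ parts. We order partitions by dominance and use two known facts.

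**(Z)** The product $\prod Z(\mathfrak m_i)$ contains $Z(\sum\mathfrak m_i)$ once. Its other constituents arise by elementary operations on segments, and so have strictly smaller $\lambda$ [Ze, 7.1, 8.4].

**(W)** The generalized Whittaker quotient of $\tau$ for the nilpotent orbit of type $\mu$ is non-zero exactly when $\mu\le\lambda(\tau)$. It is one-dimensional when $\mu=\lambda(\tau)$. See [MW, I.17, II.2], [Va] and [GGS].

Let $N\subset G_{2k}$ be the unipotent radical of type $(2,\dots,2)$, and let $\theta(x)=\psi(\sum_ix_{i,i+2})$. The exact functor $W_k(\tau)=\tau_{N,\theta}$ is the generalized Whittaker quotient of type $(k,k)$.

**Lemma 3.1.** *Let $\tau$ be irreducible. Then $W_k(\tau)$ is zero if $\lambda(\tau)$ has more than two parts, one-dimensional if $\lambda(\tau)=(k,k)$, and infinite-dimensional otherwise.*

*Proof.* The first two cases follow from (W). In the third, $\lambda(\tau)\ge(k+1,k-1)$.

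Let $N_0$ be the upper unitriangular group and $C$ its commutator subgroup. The entries $y_i=x_{i,i+1}$ are coordinates on $N_0/C$. The character $\theta|_C$ is $N_0$-invariant and gives the commutator form $\sum_i(y_iy'_{i+1}-y_{i+1}y'_i)$. The radical of this form is the image of
$$D=\left\{\mathrm{diag}(b,\dots,b): b=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)\right\}.$$
The group $N$ is defined by $y_i=0$ for odd $i$. Let $N'$ be defined by $y_i=0$ for even $i$, and put $\theta'(x)=\psi(\sum_i x_{i,i+2}+\sum_{i\text{ odd}}y_i)$.

The pair $(N',\theta')$ is attached to the tensor product of the $k$-dimensional and $2$-dimensional irreducible $\mathfrak{sl}_2$-modules. It has type $(k+1,k-1)$, so $\tau_{N',\theta'}\ne0$ by (W).

Both $ND$ and $N'$ have maximal isotropic image in $N_0/C$. Their characters $\theta\cdot\theta'|_D$ and $\theta'$ agree on $CD$. The Stone–von Neumann theorem therefore gives
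$$W_k(\tau)_{D,\theta'}\cong\tau_{N',\theta'}\ne0.$$
The character $\theta'|_D$ is $y\mapsto\psi(ky)$, which is non-trivial. So $W_k(\tau)$, a smooth representation of the diagonally embedded $G_2$, has a Whittaker functional. It is therefore infinite-dimensional. ∎

### 3.2. A filtration

Write $\mathcal A=\mathrm{End}_F(E)=E\oplus EJ$, where $J$ is Galois conjugation. Then $G_{2m}=\mathrm{GL}_m(\mathcal A)$. Let $H_m=\mathrm{GL}_m(E)$, with mirabolic subgroup $P_m=H_{m-1}\ltimes E^{m-1}$. Let $Q_m=G_{2m-2}\ltimes N_m$, with $N_m=\mathcal A^{m-1}$, be the group of matrices over $\mathcal A$ with last row $(0,\dots,0,1)$.

For $m\ge2$, the character $\theta_m(x)=\psi(\mathrm{tr}(Jx_{m-1}))$ of $N_m$ is trivial on $E^{m-1}$ and fixed by $Q_{m-1}$. Define representations $\Sigma_m$ of $Q_m$ and $\pi_k$ of $G_{2n-2k}$ by
$$\Sigma_n=\pi|_{Q_n},\qquad\Sigma_{m-1}=\nu^{-1}(\Sigma_m)_{N_m,\theta_m},\qquad \pi_k=(\Sigma_{m})_{N_{m}}\quad(m=n-k+1).$$
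In particular $\pi_n=\Sigma_1\cong W_n(\pi)$.

Let $r_k(\pi)$ be the normalized Jacquet module for $G_{2n-2k}\times G_{2k}$. The square root of the modulus character is $\nu^k$ on the first factor. The product of the $k-1$ characters $\theta_m$ used to define $\pi_k$ is conjugate to $\theta$. Hence
$$\pi_k\cong\nu\cdot(\mathrm{id}\otimes W_k)(r_k(\pi)).\tag{3.1}$$
So $\pi_k$ has a finite filtration with quotients $\nu\sigma\otimes W_k(\tau)$, where $\sigma\otimes\tau$ runs through the constituents of $r_k(\pi)$.

Let $k<n$ and $m=n-k+1$. The group $H_{m-1}\ltimes(N_m/E^{m-1})$ is itself a mirabolic group over $E$. Its Bernstein–Zelevinsky sequence [BZ, §3], restricted to $H_{m-1}$, is
$$0\to\mathrm{ind}_{P_{m-1}}^{H_{m-1}}(\nu\Sigma_{m-1})\to(\Sigma_m)_{E^{m-1}}\to\pi_k\to0,\tag{3.2}$$
with unnormalized compact induction. Taking $H_{m-1}$-coinvariants and using Frobenius reciprocity gives an exact sequence
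$$(\Sigma_{m-1})_{P_{m-1}}\xrightarrow{\ \iota_k\ }(\Sigma_m)_{P_m}\to(\pi_k)_{H_{n-k}}\to0.\tag{3.3}$$

Let $z=\varpi\cdot1\in H_{n-k}$, and suppose a polynomial $f$ satisfies $f(z)=0$ on $\pi_k$. Then $f(z)$ maps the middle term of (3.2) into the left term, and it acts on the coinvariants of both by $f(1)$. Therefore
$$f(1)\text{ annihilates the kernel and cokernel of }\iota_k.\tag{3.4}$$
In particular, $\iota_k$ is bijective if every $\nu\sigma$ with $W_k(\tau)\ne0$ has non-unitary central character.

### 3.3. Unitary representations

Write the $j$-th factor of (1.1) as $Z(\Delta_{j,1},\dots,\Delta_{j,m_j})$. Here $\Delta_{j,i}$ has length $l_j$ and centre $\nu^{\alpha_j+(m_j+1)/2-i}\rho_j$, with $\rho_j$ unitary cuspidal [Ta].

We use the Kret–Lapid formula for Jacquet modules of ladder representations [KL], transported by the Zelevinsky involution, and the geometric lemma. Together they give, in the Grothendieck group,
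$$r_k(\pi)=\sum_e\sigma_e\otimes\tau_e .$$
The sum runs over the integer arrays with
$$0\le e_{j,1}\le\dots\le e_{j,m_j}\le l_j,\qquad \sum_{j,i} e_{j,i}\deg\rho_j=2k.$$
For each $j$, take the last $e_{j,i}$ elements of each $\Delta_{j,i}$ and apply $Z$ to the resulting multisegment. The product over $j$ is $\tau_e$. The remaining initial parts give $\sigma_e$ in the same way.

By (Z) and Lemma 3.1, only arrays with
$$e_{j,i}\le e^0_{j,i}:=\min(2,l_j)$$
contribute to (3.1). For these, $k\le k_0$, with equality only if $e=e^0$. Moreover $\nu\sigma_{e^0}=\pi^{--}$, which is irreducible and unitary.

We claim that $\nu\sigma_e$ has positive central exponent if $e\le e^0$ and $e\ne e^0$. Its cuspidal support contains that of $\pi^{--}$. The additional elements fall into non-empty groups. Each group consists of the $c$-th elements of $\nu\Delta_{j,1},\dots,\nu\Delta_{j,y}$, for some $j$, some $y\ge1$ and some $c\ge\max(1,l_j-1)$. The sum of the exponents in such a group is
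$$\frac{y(m_j-y)}2+y\Big(\alpha_j+c-\frac{l_j-1}2\Big).$$
This is positive, since $c-(l_j-1)/2\ge1/2$. The claim follows.

Thus $\pi_k=0$ for $k>k_0$, and $\iota_k$ is bijective for every $k\ne k_0$ with $k<n$. By (3.3), $\pi_{P_E}=0$ if $k_0\notin\mathbb Z$. Otherwise
$$\mathrm{Hom}_{P_E}(\pi,1)\cong\mathrm{Hom}_{H_{n-k_0}}(\pi_{k_0},1).\tag{3.5}$$

The representation $\pi_{k_0}$ has a finite filtration with quotients $\pi^{--}\otimes W_{k_0}(\tau)$, where $\tau$ runs through the constituents of $\tau_{e^0}$. So (3.5) is zero unless $\pi^{--}$ is distinguished. Assume that it is. By (Z), one constituent $\tau$ has partition $(\lambda_1,\lambda_2)$, and the others have smaller partitions.

If all $l_j\ge2$, then $\lambda_1=\lambda_2$, and Lemma 3.1 gives $\pi_{k_0}\cong\pi^{--}$. So (3.5) is one-dimensional by [Guo].

Otherwise $\lambda_1>\lambda_2$, and $\pi_{k_0}$ has infinite length by Lemma 3.1. Let $\Pi$ be the smallest step of the filtration such that $\pi_{k_0}/\Pi$ has finite length. Then $\mathrm{Hom}(\Pi,\pi^{--})$ is infinite-dimensional. Since $\mathrm{Ext}^1$ between finite-length representations is finite-dimensional, $\mathrm{Hom}(\pi_{k_0},\pi^{--})$ is infinite-dimensional too. Composition with a non-zero invariant form on $\pi^{--}$ embeds this space into (3.5). This proves part 1.

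### 3.4. Generic representations

Let $R=\mathbb C[t^{\pm1}]$, and twist the sequences (3.2) by the character $t^{\mathrm{val}(\det_F)}$. By (3.1), a non-zero polynomial $f$ kills $z$ on $\pi_k$. The proof of (3.4) applies with $f(t^{2k-2n})\neq0$ in place of $f(1)$.

Composing the maps $\iota_k$, we obtain an $R$-linear map
$$W_n(\pi)\otimes R\to \mathcal N:=(\pi\otimes R)_{P_E}$$
whose kernel and cokernel are killed by some $0\ne f_0\in R$. If $\pi$ is generic, the source is free of infinite rank by Lemma 3.1. So the map is injective, and its image contains $f_0\mathcal N$.

As $R$ is a principal ideal domain, $f_0\mathcal N$ is free of infinite rank. It is a quotient of $\mathcal N$. Hence $\pi_{P_E}=\mathcal N/(t-1)\mathcal N$ is infinite-dimensional. This proves part 2. The final assertions of Theorem B follow from parts 1 and 2 and [Guo]. ∎

## 4. Generalized functions

From now on $F$ is arbitrary. In the archimedean case all manifolds are Nash and all generalized functions are tempered; see [AG1] for this formalism. On vector spaces we identify generalized functions with distributions by a Haar measure. We use three standard facts.

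**(F1)** Let $T$ be a generalized function on $X$ that transforms by a character under a group $L$. Let $S\subset X$ be a submanifold such that $L\times S\to X$ is submersive. Then the pull-back of $T$ is the tensor product of the character with a generalized function $T|_S$. The support of $T|_S$ is $S\cap\operatorname{supp}T$, and $T|_S$ is equivariant under the elements of $L$ that preserve $S$.

**(F2)** If $T(x,y)$ on $X\times F^d$ is supported on $y=0$ and $T(x,ty)=|t|^{-d}T(x,y)$, then $T=T_0(x)\delta(y)$.

**(F3)** Every $\mathrm{GL}(U)$-invariant distribution $T$ on $\mathrm{End}(U)\times U$ is supported on $\mathrm{End}(U)\times\{0\}$.

Fact (F3) is a form of Bernstein's theorem. For all $F$ it follows from [AGRS, AG2, SZ2], which show that invariant distributions on $\mathrm{End}(U)\times U\times U^*$ are fixed by $(X,u,\xi)\mapsto(X^t,\xi^t,u^t)$. Apply this to $T\otimes\delta$.

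**Lemma 4.1.** *Let $L$ be a product of general linear groups, with Lie algebra $\mathfrak l$, and let $\mathcal V$ be an algebraic representation of $L$. Let $T\ne0$ be a generalized function on an invariant Zariski open subset $\Omega$, with $T(lz)=\kappa(l)^{-1}T(z)$.*

*Choose $z\in\operatorname{supp}T$ with $\dim\mathfrak lz$ maximal, and let $\beta$ be a cocharacter of $L$ fixing $z$. Let $w$ be the sum of the weights of $\beta$ on $N=\mathcal V/\mathfrak lz$, and write $|\kappa(\beta(t))|=|t|^d$.*

1. *If all weights on $N$ are non-negative, then $d\ge w$.*
2. *If $F$ is non-archimedean, then $\kappa(\beta(t))=|t|^w$.*

*Proof.* Realize $N$ as a $\beta$-stable complement of $\mathfrak lz$. The set
$$N^\circ=\{y\in N: z+y\in\Omega,\ \mathfrak l(z+y)+N=\mathcal V\}$$
is open, $\beta$-stable and contains $0$. By (F1), $T_N(y)=T(z+y)$ is defined and non-zero on $N^\circ$.

If $y\in\operatorname{supp}T_N$, the sum $\mathfrak l(z+y)+N$ is direct, by maximality. The vector $\beta'(1)(z+y)=\beta'(1)y$ lies in both summands, so it is zero. Thus $T_N$ is supported on the weight-zero subspace.

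Hence $T_N$ is a locally finite sum $\sum T_\alpha\otimes\partial^\alpha\delta$, where $\delta$ is the delta function in the coordinates of non-zero weight. For $F=\mathbb C$ we include antiholomorphic derivatives. For non-archimedean $F$ only $\alpha=0$ occurs.

The substitution $y\mapsto\beta(t)y$ multiplies $\delta$ by $|t|^{-w}$. Each derivative in a coordinate of weight $i$ contributes a further factor $t^{-i}$ or $\bar t^{-i}$. Both assertions follow. ∎

## 5. The linear problem

### 5.1. Matrices of size $p\times2q$

Fix $q\ge1$ and put $\mathcal M_p=\mathrm{Mat}_{p\times2q}(F)$. The group $G_{2q}$ acts on the Schwartz space $\mathcal S(\mathcal M_p)$ by $\omega(g)\Phi(A)=|\det g|^{p/2}\Phi(Ag)$.

Let $\mathcal E_p$ be the $G_{2q}$-stable space of generalized functions with $T(hA)=|\det h|^{-q}T(A)$ for $h\in G_p$. In terms of test functions, this condition is
$$T(\Phi(h^{-1}\,\cdot))=|\det h|^q\,T(\Phi).\tag{5.1}$$

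Suppose $p\le2q$. The set $\mathcal M_p^\circ$ of matrices of rank $p$ is a principal $G_p$-bundle over a Grassmannian. Integration along the fibres,
$$\alpha\Phi(g)=\int_{G_p}(\omega(g)\Phi)(0,h)\,|\det h|^q\,dh,$$
is an equivariant surjection from $C_c^\infty(\mathcal M_p^\circ)$ onto the irreducible representation $\tau_p=1_{2q-p}\times1_p$. The restriction of $T\in\mathcal E_p$ to $\mathcal M_p^\circ$ is $\mu_T\circ\alpha$, for a unique linear form $\mu_T$ on $\tau_p$.

**Lemma 5.1.**

*(a) If $p<q$, the map $T\mapsto\mu_T$ is injective.*

*(b) If $p>q$, every $T\in\mathcal E_p$ is supported on matrices of rank at most $q$.*

*(c) If $p<q$ and $p'=2q-p$, there is a $G_{2q}$-map $\mathcal R:\mathcal S(\mathcal M_{p'})\to\tau_p$ satisfying (5.1). It is surjective for non-archimedean $F$, and continuous with dense image for archimedean $F$.*

*Proof.* Suppose the maximal rank on the support of a non-zero $T\in\mathcal E_p$ is $k<p$, attained at $A$. The normal space to $G_pA$ is $\mathrm{Hom}(\ker A,F^p)$. Let $\beta(t)$ be the identity on $\operatorname{im}A$ and the scalar $t$ on a complement. Its weights on the normal space are $0$ and $1$, and
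$$w=(p-k)(2q-k),\qquad d=(p-k)q.$$
Lemma 4.1 gives $k\ge q$, with equality for non-archimedean $F$. This proves (a).

*Part (b), $F$ non-archimedean.* It remains to show that $\mu_T=0$ when $q<p\le2q$. Let $\mathcal O$ be the ring of integers and $q_F$ the residue cardinality. Let $\Phi^\circ$ and $\Phi_\Lambda$ be the characteristic functions of $\{A:A\mathcal O^{2q}=\mathcal O^p\}$ and $\{A:A\mathcal O^{2q}\subset\Lambda\}$. Möbius inversion on subspaces of $\mathcal O^p/\varpi\mathcal O^p$ gives
$$\Phi^\circ=\sum_{\varpi\mathcal O^p\subset\Lambda\subset\mathcal O^p}(-1)^jq_F^{j(j-1)/2}\Phi_\Lambda,\qquad[\mathcal O^p:\Lambda]=q_F^j.$$
By (5.1) and the Gaussian binomial theorem,
$$T(\Phi^\circ)=T(\Phi_{\mathcal O^p})\prod_{i=0}^{p-1}(1-q_F^{\,i-q})=0.$$
This holds for all $G_{2q}$-translates of $T$. The non-zero vector $\alpha\Phi^\circ$ generates $\tau_p$, so $\mu_T=0$.

*Part (b), $F$ archimedean.* Let $K_m$ be $\mathrm O(m)$ or $\mathrm U(m)$, and put $K=K_{2q}$. Let $\mathrm{Gr}$ be the Grassmannian of $q$-planes in the row space $F^{2q}$. Define
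$$\rho:\mathcal S(\mathcal M_p)\to C^\infty(\mathrm{Gr}),\qquad\rho\Phi(Y)=\int_{Y^p}\Phi,$$
using Euclidean measure. This continuous $K$-map satisfies (5.1) and kills test functions supported in rank $>q$. It is surjective, because the matrices of rank $q$ form a submanifold fibred over $\mathrm{Gr}$, with fibres open in $Y^p$. It suffices to show that $T$ kills $\ker\rho$.

Let $\mathcal P$ be the space of complex polynomials on the real vector space $\mathcal M_p$, and let $\gamma(A)=e^{-\mathrm{tr}AA^*}$. Then $\mathcal P\gamma$ is dense in the Schwartz space. We have $\mathcal P=\mathcal H\oplus\mathcal J$, where $\mathcal H$ is the space of $K$-harmonic polynomials and $\mathcal J$ is the ideal generated by the entries of $AA^*$.

A Hermitian matrix $Z\in\mathfrak{gl}_p(F)$ sends $f\gamma$ to $(2\,\mathrm{tr}(ZAA^*)f+f_1)\gamma$, with $\deg f_1\le\deg f$. Use (5.1) and induction on the degree, and then average over $K_p$. This gives
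$$\mathcal P\gamma\subset\mathcal H^{K_p}\gamma+(\ker T\cap\ker\rho).\tag{5.2}$$

The decomposition of $\mathcal H$ is classical [KV].

- For $F=\mathbb R$, it is $\bigoplus V_\lambda\otimes V'_\lambda$ under $\mathrm O(2q)\times\mathrm{GL}_p$. Here $\lambda$ has at most $p$ rows, and its first two columns have total length at most $2q$. The $\mathrm O(p)$-invariants of $V'_\lambda$ form a line if all rows are even, and vanish otherwise. So $\mathcal H^{K_p}$ is the sum of the $V_\lambda$ with even rows and at most $q$ rows.
- For $F=\mathbb C$, it is $\bigoplus V_{\lambda,\mu}\otimes V'_\lambda\otimes\overline{V'_\mu}$ under $\mathrm U(2q)\times\mathrm U(p)$. Here $\lambda,\mu$ have at most $p$ rows each and at most $2q$ rows together. Taking $\mathrm U(p)$-invariants forces $\lambda=\mu$. So $\mathcal H^{K_p}$ is the sum of the representations of highest weight $(\lambda_1,\dots,\lambda_q,-\lambda_q,\dots,-\lambda_1)$.

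In both cases the sum is multiplicity-free. By the Cartan–Helgason theorem, its summands are exactly the $K$-types of $C^\infty(\mathrm{Gr})$. By density and (5.2), $\rho$ maps $\mathcal H^{K_p}\gamma$ onto the $K$-finite vectors. It is therefore injective on $\mathcal H^{K_p}\gamma$.

Now (5.2) shows that $T$ kills $\mathcal P\gamma\cap\ker\rho$. This intersection is dense in $\ker\rho$, since $\ker\rho$ is closed and of finite codimension in each $K$-isotypic component. This proves (b).

*Part (c).* Put $f_\Phi(g)=\int_{\mathrm{Mat}_{p'\times q}}(\omega(g)\Phi)(0,x)\,dx$. Consider a block upper triangular matrix of type $(q,q-p,p)$, with diagonal blocks $m_1,m_2,m_3$. Left translation by it multiplies $f_\Phi$ by
$$\big(\nu(m_1)^{q-p}\nu(m_2)^{-q}\big)\cdot\big(\nu(m_1)^{p/2}\nu(m_2)^{p/2}\nu(m_3)^{-p'/2}\big).$$
The first factor is the modulus character of the parabolic subgroup of type $(q,q-p)$ in $G_{p'}$. The second is the square root of that of type $(p',p)$ in $G_{2q}$. So, for a maximal compact subgroup $K_{p'}$ of $G_{p'}$,
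$$\mathcal R\Phi(g)=\int_{K_{p'}}f_\Phi(\mathrm{diag}(k,1)g)\,dk$$
lies in $\tau_p$. This map is equivariant and satisfies (5.1). It is non-zero on any $\Phi\ge0$ with $\Phi(0)>0$. Irreducibility of $\tau_p$ finishes the proof. ∎

### 5.2. The support theorem

Let $W=F^p$, $U=F^q$ and
$$\mathfrak p=\mathrm{Hom}(U,W)\oplus\mathrm{Hom}(W,U)\subset\mathrm{End}(W\oplus U).$$
Write elements of $H=\mathrm{GL}(W)\times\mathrm{GL}(U)$ as $h=(h_1,h_2)$.

**Proposition 5.2.** *Let $p,q\ge0$. Let $\eta$ be allowed, with $\eta=1$ if $p\ne q$. Suppose a generalized function $T$ on $\mathfrak p\times U$ satisfies*
$$T(hxh^{-1},h_2u)=\eta(\det h_1/\det h_2)\,|\det h_2|^{-1}\,T(x,u).$$
*Then $T$ is supported on $u=0$.*

*Proof.* We may assume $q\ge1$. Take the Fourier transform in $\mathrm{Hom}(W,U)$, which does not affect the conclusion. We get a generalized function, again called $T$, of $(A_1,A_2,u)\in\mathrm{Hom}(U,W)^2\times U=\mathcal M_p\times U$. It satisfies
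$$T(h_1A_1h_2^{-1},h_1A_2h_2^{-1},h_2u)=\eta\Big(\frac{\det h_1}{\det h_2}\Big)|\det h_1|^{-q}|\det h_2|^{p-1}\,T(A_1,A_2,u).\tag{5.3}$$
We show that every solution of (5.3) vanishes on $\Omega=\{u\ne0\}$. In Steps 1–3 we assume $p\ge q$.

**Step 1. $T|_\Omega$ vanishes wherever some linear combination of $A_1,A_2$ is injective.**

The action of $\mathrm{GL}_2(F)$ on the pair $(A_1,A_2)$ preserves (5.3). So it suffices to treat the open set where $A_1$ is injective.

Write $W=U\oplus W_1$. By (F1), we may restrict $T$ to the submanifold where $A_1$ is the inclusion. Write $A_2=(X,Z)$, with $X\in\mathrm{End}(U)$ and $Z\in\mathrm{Hom}(U,W_1)$. Lemma 5.1(b) shows that the restriction is supported on $Z=0$. By equivariance under the scalars of $\mathrm{GL}(W_1)$ and (F2), it has the form $T_0(X,u)\delta(Z)$. If $p=q$ there is no variable $Z$.

Taking $h_1=\mathrm{diag}(g,1)$ and $h_2=g$ in (5.3) gives
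$$T_0(gXg^{-1},gu)=|\det g|^{-1}T_0(X,u).$$
So $T_0$ is an invariant distribution, and (F3) applies.

**Step 2. Pencils.**

View $M=(A_1,A_2:U\rightrightarrows W)$ as a representation of the Kronecker quiver, with dimension vector $(\dim U,\dim W)$. Let $S_k$ be the space of binary forms of degree $k$, with $S_{-1}=0$. Kronecker's theorem gives $M=M_-\oplus M_0\oplus M_+$, where:

- $M_-$ is a sum of $r$ blocks $S_{k-1}\rightrightarrows S_k$, with $k\geq0$, given by multiplication by the two variables;
- $M_0$ is a square pencil containing an invertible map;
- $M_+$ is a sum of $s$ transposed blocks $S_l^*\rightrightarrows S_{l-1}^*$, with $l\geq0$.

Thus $r-s=p-q$. If $s=0$, some linear combination of $A_1,A_2$ is injective.

We recall the standard homological facts (see [Ri, §3.2]). The normal space to the orbit of $M$ is $\mathrm{Ext}^1(M,M)$. For $i<j$ in the order $-<0<+$,
$$\mathrm{Hom}(M_j,M_i)=0,\qquad\mathrm{Ext}^1(M_i,M_j)=0.\tag{5.4}$$
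If $X,X'$ have dimension vectors $(x,y)$ and $(x',y')$, then
$$\dim\mathrm{Hom}(X,X')-\dim\mathrm{Ext}^1(X,X')=xx'+yy'-2xy'.\tag{5.5}$$

Write $U=U_-\oplus U_0\oplus U_+$ and $u=u_-+u_0+u_+$. The following observation controls the vector:
$$u_-\ne0\quad\Longrightarrow\quad\mathrm{Hom}(M_-,M_+)\,u_-=U_+.\tag{5.6}$$
It suffices to check this for one block of each kind. A linear form $\varphi\in S_{k+l-1}^*$ defines a morphism between them by $f\mapsto(g\mapsto\varphi(fg))$ at both vertices. If $0\ne f\in S_{k-1}$, multiplication by $f$ is injective on $S_l$. So every element of $S_l^*$ is the image of $f$ for some $\varphi$.

**Step 3. The remaining points.**

Suppose $T|_\Omega\ne0$, and choose $z=(M,u)$ in its support as in Lemma 4.1. By Step 1, $r\ge s\ge1$. The normal space $N$ at $z$ fits into an exact sequence
$$0\to U/\mathrm{End}(M)u\to N\to\mathrm{Ext}^1(M,M)\to0.$$
If $u_-\ne0$, then (5.6) provides an automorphism $1+\phi$ of $M$, with $\phi\in\mathrm{Hom}(M_-,M_+)$, that makes $u_+=0$. We apply it. So in all cases $u_-=0$ or $u_+=0$.

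Write $|\eta|=|\cdot|^\sigma$. We claim that $\sigma>-1$. For archimedean $F$ this is the hypothesis. For non-archimedean $F$, scale one block of $M_\pm$ in which $u$ has no component. This cocharacter fixes $z$ and has $\det h_1/\det h_2=t^{\pm1}$. By Lemma 4.1(2), $\eta$ is an integral power of $|\cdot|$. Since $\eta$ is allowed, $\sigma\ge0$.

Now split $M=M'\oplus M''$ by
$$(M',M'')=\begin{cases}(M_-,\ M_0\oplus M_+)&\text{if }u_-=0,\\(M_-\oplus M_0,\ M_+)&\text{if }u_-\ne0.\end{cases}$$
The dimension vectors have the form $(a,a+r)$ and $(b+s,b)$, so $q=a+b+s$ and $p=a+b+r$. By (5.4) and (5.5),
$$\mathrm{Ext}^1(M',M'')=0,\qquad\dim\mathrm{Ext}^1(M'',M')=as+br+2rs.$$

*Case $u_-=0$.* Let $\beta(t)$ be $t$ on $M'$ and $1$ on $M''$. It fixes $z$. By (5.4), $\mathrm{End}(M)u\subset U_0\oplus U_+$. So the weights on $N$ are $0$ and $1$, and
$$w=as+br+2rs+a,\qquad d=q(a+r)-(p-1)a-\sigma r.$$
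Hence $w-d=r(s+\sigma)>0$.

*Case $u_-\ne0$.* Here $u_+=0$. Let $\beta(t)$ be $1$ on $M'$ and $t^{-1}$ on $M''$. It fixes $z$. By (5.6), it acts trivially on $U/\mathrm{End}(M)u$. So the weights on $N$ are again $0$ and $1$, and
$$w=as+br+2rs,\qquad d=(p-1)(b+s)-qb-\sigma s.$$
Hence $w-d=s(r+\sigma)+b+s>0$.

Both cases contradict Lemma 4.1(1). This proves the proposition for $p\ge q$.

**Step 4. The case $p<q$.**

Here $\eta=1$. Condition (5.3) consists of two statements:

- $T_\phi=T(\,\cdot\otimes\phi)$ lies in $\mathcal E_p$ for every $\phi\in\mathcal S(U)$;
- $T$ is invariant under $\Phi\otimes\phi\mapsto\omega(\mathrm{diag}(g,g))\Phi\otimes\phi(g^{-1}\,\cdot)$ for $g\in\mathrm{GL}(U)$.

Put $p'=2q-p>q$ and define
$$T'(\Phi\otimes\phi)=\mu_{T_\phi}(\mathcal R\Phi),\qquad\Phi\in\mathcal S(\mathcal M_{p'}).$$
In the archimedean case this form is separately continuous, so the kernel theorem makes it a tempered generalized function. By Lemma 5.1(c), $T'$ satisfies both statements for $(p',q)$. So $T'$ vanishes on $u\ne0$.

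For $\phi\in C_c^\infty(U\setminus\{0\})$, Lemma 5.1(c) now gives $\mu_{T_\phi}=0$. Then Lemma 5.1(a) gives $T_\phi=0$. ∎

## 6. Proof of Theorem C

### Introducing the vector

Let $c$ be as in part 1, and let $e=(0,\dots,0,1)\in U^*$. The formula
$$c_{eh_2}(g)=\chi(h)^{-1}c(hg),\qquad h\in H,$$
defines a continuous family of generalized functions $c_\xi$, indexed by $\xi\in U^*\setminus\{0\}$. Scalar matrices are central and lie in $H$, so $c_{t\xi}=c_\xi$. The family is thus parametrized by a compact projective space. It therefore defines a generalized function on $G\times U^*$.

Let $T(g,u)$ be its Fourier transform in $\xi$. Then
$$T(hgh',h_2u)=\chi(h)\chi(h')|\det h_2|^{-1}T(g,u),\qquad T(g,tu)=|t|^{-q}T(g,u).\tag{6.1}$$
We shall prove that $T$ is supported on $u=0$. By (F2), $c_\xi$ is then independent of $\xi$, which is part 1.

### A transversal through each double coset

Fix $g\in G$. Put $V=W\oplus U$, $\epsilon=\mathrm{diag}(1_W,-1_U)$ and $s=g\epsilon g^{-1}\epsilon$. Call an endomorphism even or odd according as it commutes or anticommutes with $\epsilon$.

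Let $V''$ be the generalized $(-1)$-eigenspace of $s$, and let $V'$ be its $s$-stable complement. Since $\epsilon s\epsilon=s^{-1}$, both are $\epsilon$-stable. We use primes for the objects $W,U,H,\mathfrak p$ attached to these summands. Define
$$x'=(s-1)(s+1)^{-1}\ \text{ on }V',\qquad x''=(s+1)(s-1)^{-1}\ \text{ on }V''.$$
Then $x=x'\oplus x''$ is odd, $x''$ is nilpotent, $1+x$ is invertible, and
$$g\epsilon g^{-1}=(1+x)\,\big(\epsilon|_{V'}\oplus(-\epsilon|_{V''})\big)\,(1+x)^{-1}.$$
Taking traces gives $\dim W''=\dim U''$. Choose $w\in G$ that is the identity on $V'$ and interchanges $W''$ and $U''$. Then $g\in(1+x)wH$.

For $y\in\mathfrak p'\oplus\mathfrak p''$, consider the map $(h,h',y)\mapsto h(1+y)wh'$. After right multiplication by $w^{-1}$, its differential at $(1,1,y)$ is
$$(X,Y,\dot y)\mapsto X(1+y)+(1+y)Y+\dot y,\qquad X\in\mathfrak h,\quad Y\in w\mathfrak hw^{-1}.$$
Its image contains $\mathrm{End}(V')\oplus\mathrm{End}(V'')$, as one sees using $X$ and $\dot y$ alone.

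On $\mathrm{Hom}(V',V'')\oplus\mathrm{Hom}(V'',V')$, the element $X$ ranges over the even part and $Y$ over the odd part. There the differential is the endomorphism
$$X+Y\mapsto(X+yY)+(Y+Xy).$$
Let $D(y)$ be its determinant multiplied by $\det(1+y)$. This is an $H'\times H''$-invariant polynomial.

At $y=x$, an element of the kernel satisfies $Y=-Xx$ and $X=xXx$. Iterating and using the nilpotence of $x''$ gives $X=0$, hence $Y=0$. So $D(x)\ne0$, and the map is submersive wherever $D(y)\ne0$.

### Applying the linear result

By (F1), $T_1(y,u)=T((1+y)w,u)$ is defined on $\{D\ne0\}\times U$. Let $h=(h',h'')\in H'\times H''$. We have
$$(1+hyh^{-1})w=h\,(1+y)w\,(w^{-1}h^{-1}w).$$
With $\eta=\chi_1/\chi_2$, equation (6.1) therefore gives
$$T_1(hyh^{-1},h_2u)=\eta(\det h_1''/\det h_2'')\,|\det h_2|^{-1}\,T_1(y,u).$$

Choose $\varphi\in C_c^\infty(F^\times)$ with $\varphi(D(x))\ne0$. Then $\varphi(D(y))T_1$ extends by zero to a generalized function on $(\mathfrak p'\times U')\times(\mathfrak p''\times U'')$, with the same equivariance. In the archimedean case the extension is tempered.

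Pair it with a test function on one factor, and apply Proposition 5.2 to the other. On the first factor the twisting character is trivial. On the second it is $\eta$, and $\dim W''=\dim U''$. So the support lies in $\{u'=0\}\cap\{u''=0\}$.

Hence $((1+x)w,u)\notin\operatorname{supp}T$ for $u\ne0$. By right $H$-equivariance the same holds for $(g,u)$. As $g$ was arbitrary, part 1 follows.

### Representations

The contragredient $\pi^\vee$ is isomorphic to $\pi$ composed with inverse transpose. So there is a non-zero $\ell\in\mathrm{Hom}_H(\pi^\vee,\chi^{-1})$.

For a linear form $\mu$ on $\pi$, consider the generalized matrix coefficient $c_\mu(g)=\mu(\pi(g)\ell)$. It is tempered in the archimedean case [SZ1]. The map $\mu\mapsto c_\mu$ is injective because $\pi$ is irreducible.

If $\mu\in\mathrm{Hom}_{P\cap H}(\pi,\chi)$, then $c_\mu$ satisfies the hypothesis of part 1. Therefore $c_{\mu\circ\pi(h)}=\chi(h)c_\mu$ for all $h\in H$, and so $\mu\in\mathrm{Hom}_H(\pi,\chi)$. ∎
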